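\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\SFH}{\mathit{SFH}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\bary}{bar}
\DeclareMathOperator*{\mean}{mean}

\title{Volume and homotopy-ribbon concordances}
\author{Claude}
\date{Autonomous unpublished manuscript}

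\begin{document}

\begin{abstract}
We prove that Seifert genus and simplicial volume are monotonic under locally flat homotopy-ribbon concordances which start at a knot with residually solvable group. If the other knot is hyperbolic, the volumes agree only when the knots do. As a consequence, homotopy-ribbon concordance partially orders the hyperbolic knots with residually solvable group, a class containing all hyperbolic alternating knots.
\end{abstract}

\maketitle

\section{Introduction}

In this paper knots are oriented, and a \emph{concordance} from $K_0$ to $K_1$ is a locally flat annulus $C\subseteq[0,1]\times S^3$ with boundary $-K_0\cup K_1$. We write $\pi_1(K_i)$ and $\pi_1(C)$ for the groups of the exteriors.

\begin{define}
The concordance $C$ is \emph{homotopy-ribbon} if $\pi_1(K_0)\to\pi_1(C)$ is injective and $\pi_1(K_1)\to\pi_1(C)$ is surjective. If such a concordance exists, we write $K_0\le K_1$.
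\end{define}

A smooth concordance is \emph{strongly homotopy-ribbon} if its exterior is built on that of $K_0$ from handles of index one and two. Gordon \cite{Gordon} showed that
\[
\{\text{ribbon}\}\subseteq\{\text{strongly homotopy-ribbon}\}\subseteq\{\text{homotopy-ribbon}\}.
\]

Much is known about the two smaller classes. Zemke \cite{Zemke} and Miller and Zemke \cite{MZ} proved that they induce injections on knot Floer homology, so the Seifert genus is monotonic. Agol \cite{Agol} proved that ribbon concordance is a partial order. Gordon asked whether simplicial volume is monotonic, and whether descending chains stabilize. Agol and Ren \cite{AgolRen} answered both questions for fibered knots.

Less is known about the largest class. Friedl and Powell \cite{FP} conjectured that $\le$ is a partial order, but even its transitivity is an open question \cite[Question~1.4]{FKLNP}. Known obstructions come from Alexander polynomials, their twisted versions and Blanchfield pairings \cite{FP,FKLNP}. Gordon's homological argument gives antisymmetry for knots whose commutator subgroup is transfinitely nilpotent.

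The difficulty is that both Floer theory and the Gerstenhaber--Rothaus theorem, on which Agol's proof rests, make use of the handles. The exterior of a homotopy-ribbon concordance is only known to be two-dimensional in a cohomological sense. Recent counterexamples to Wall's D2 problem (see \cite{BBMN}) show that, for complexes in general, this is a weaker condition.

\subsection{Genus, volume and the homotopy-ribbon order}

Write $g_3(K)$ for the Seifert genus and $\|K\|$ for the simplicial volume of the exterior. If $v_3$ is the volume of the regular ideal tetrahedron, then $v_3\|K\|$ is the total volume of the hyperbolic pieces in the JSJ decomposition. Our main result is the following.

\begin{thm}\label{thm:main}
Let $C$ be a concordance from $K_0$ to $K_1$ such that $\pi_1(K_1)\to\pi_1(C)$ is surjective. Suppose that $\pi_1(K_0)$ is residually solvable. Then:
\begin{enumerate}
\item $C$ is homotopy-ribbon.
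\item $g_3(K_0)\le g_3(K_1)$.
\item $\|K_0\|\le\|K_1\|$.
\item If $K_1$ is hyperbolic and $\|K_0\|=\|K_1\|$, then $\pi_1(K_1)\to\pi_1(C)$ is an isomorphism and $K_0=K_1$.
\end{enumerate}
\end{thm}

Parts (1)--(3) assume nothing about $K_1$. The hypothesis on $K_0$ holds for fibered knots and for homogeneous knots, hence for all alternating and all positive knots (Corollary~\ref{cor:homogeneous}).

The proof takes place in a solvable cover of the exterior of $C$. We use sutured Floer homology to show that a deep enough solvable cover of the exterior of $K_0$ has free fundamental group. Representations of this free group can be deformed to the trivial one, and this lets us extend them approximately over the cover of the concordance. Averaging over the deck group extends the bounded volume class of $K_0$ without increasing its norm. Part (4) then follows from the barycenter method of Besson, Courtois and Gallot \cite{BCG}.

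\begin{rem}
Some hypothesis on $K_0$ is needed. A knot with Alexander polynomial one has a concordance to the unknot with group $\Z$ \cite[11.7B]{FQ}. For a hyperbolic such knot, (1)--(3) all fail.
\end{rem}

Theorem~\ref{thm:main} settles the conjecture of Friedl and Powell for hyperbolic knots with residually solvable group.

\begin{cor}\label{cor:order}
Suppose that $\pi_1(K_0)$ is residually solvable.
\begin{enumerate}
\item If $K_0\le K_1\le K_2$, then $K_0\le K_2$.
\item If $K_0$ is hyperbolic and $K_0\le K_1\le K_0$, then $K_1=K_0$.
\end{enumerate}
On the set of hyperbolic knots with residually solvable group, $\le$ is a partial order with no infinite strictly descending chain.
\end{cor}

\begin{rem}
These results fall short of the full conjecture. We do not treat knots whose group fails to be residually solvable, and we do not prove antisymmetry for satellite knots. We also do not decide whether the two inclusions above are strict for smooth concordances, a question raised in \cite{MZ}.
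\end{rem}

\section{Solvable covers of a concordance}\label{sec:covers}

Let $W$ be the exterior of $C$, which exists by \cite[9.3]{FQ}, and let $X_i$ be the exterior of $K_i$. Then
\[
\partial W=X_0\cup(T^2\times[0,1])\cup X_1\qquad\text{and}\qquad H_*(W,X_i;\Z)=0.
\]
Put $G_i=\pi_1(X_i)$ and $\Gamma=\pi_1(W)$. From now on we assume that $G_1\to\Gamma$ is surjective.

For a group $H$, we use the rational derived series
\[
H^{(0)}=H,\qquad H^{(n+1)}=\ker\bigl(H^{(n)}\to H_1(H^{(n)};\Q)\bigr),\qquad H^{(\omega)}=\bigcap_nH^{(n)}.
\]
The quotients $H/H^{(n)}$ are poly-(torsion-free abelian). In particular they are torsion-free and amenable, and their group rings are Ore domains. For a knot group $G$, this series is the ordinary derived series \cite{Strebel}. Hence $G$ is residually solvable exactly when $G^{(\omega)}=1$.

The next lemma is a standard type of argument, going back to Strebel \cite{Strebel}; compare \cite{Cochran}.

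\begin{lem}\label{lem:derived}
Let $\widehat W$ be the cover of $W$ with group $\Gamma^{(n)}$, and let $\widehat X_0$ be the preimage of $X_0$. Then $H_2(\widehat W,\widehat X_0;\Q)=0$, and the preimage of $\Gamma^{(n)}$ in $G_0$ is $G_0^{(n)}$.
\end{lem}

\begin{proof}
The preimage of $X_1$ in the universal cover of $W$ is connected. By Poincar\'e duality,
\[
H^k(W,X_0;\cL)\cong H_{4-k}(W,X_1;\cL)=0
\]
for $k\ge3$ and every local system $\cL$. Also $H_0(W,X_0;\cL)=0$. So the chain complex of $(W,X_0)$ over $\Z\Gamma$ is homotopy equivalent to a complex $P_2\to P_1$ of finitely generated projective modules in degrees two and one.

Since $H_*(W,X_0;\Z)=0$, this map becomes injective after applying $\Q\otimes_{\Z\Gamma}-$. Strebel \cite{Strebel} proved that if $Q$ is poly-(torsion-free abelian), a map of projective $\Q Q$-modules is injective whenever it is injective on coinvariants. Taking $Q=\Gamma/\Gamma^{(n)}$ gives the first claim.

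We prove the second claim by induction. If it holds for $n$, each component of $\widehat X_0$ has fundamental group $G_0^{(n)}$. By the first claim, $H_1(G_0^{(n)};\Q)\to H_1(\Gamma^{(n)};\Q)$ is injective. This gives the claim for $n+1$.
\end{proof}

\section{A hierarchy in the solvable covers of a knot exterior}

In this section we show that a residually solvable knot group has a free derived subgroup. The argument is in the spirit of Agol's criterion for virtual fibering \cite{AgolRFRS}, with infinite covers in place of finite ones. Related results on free-by-cyclic groups are due to Kielak and Linton \cite{KL}.

We use the following facts about a connected, taut, balanced sutured manifold $(M,\gamma)$ with $H_2(M)=0$. They are due to Juh\'asz \cite{JuhaszDec}, \cite[Sections~2 and 4--6]{JuhaszPoly}, building on work of Gabai and Ni. Write $r(M,\gamma)\ge1$ for the rank of $\SFH(M,\gamma)$. It is multiplicative under disjoint union.
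\begin{enumerate}
\item[(J1)] Decomposing along incompressible product annuli makes $(M,\gamma)$ reduced, and does not increase $r$.
\item[(J2)] If $(M,\gamma)$ is not horizontally prime, a horizontal surface cuts it into two sutured manifolds of smaller rank. (The ranks multiply, and only products have rank one.)
\item[(J3)] If $(M,\gamma)$ is reduced and horizontally prime, its sutured Floer polytope has full dimension. Consequently every nonzero $\alpha\in H^1(M;\Z)$ is dual to a decomposing surface whose decomposition strictly lowers $r$.
\end{enumerate}
In each case the surface has no closed components, and the pieces are taut and balanced. So the pieces again have $H_2=0$. The surfaces are incompressible, so the pieces are $\pi_1$-injective.

We also need an elementary observation, proved by constructing a primitive one step at a time. If a complex $Z$ is the union of subcomplexes $Z_0\subseteq Z_1\subseteq\cdots$, then
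\begin{equation}\label{eq:layers}
H^2(Z_{j+1},Z_j;\cL)=0\ \text{ for all } j\quad\Longrightarrow\quad H^2(Z,Z_0;\cL)=0.
\end{equation}

\begin{prop}\label{prop:hierarchy}
Let $(M,\gamma)$ be as above, and suppose that $\pi_1(M)$ is a subgroup of a group $G$, with $\pi_1(M)\cap G^{(\omega)}=1$. Let $M_n$ be the cover with group $\pi_1(M)\cap G^{(n)}$, and let $R_n\subseteq M_n$ be the preimage of $R_-(\gamma)$. Then for all large $n$,
\[
H^2(M_n,R_n;\cL)=0\quad\text{for every local system $\cL$ on $M_n$.}
\]
\end{prop}

\begin{proof}
We induct on $r(M,\gamma)$. The conclusion is clear for products. Since $G^{(n)}$ is normal, the preimage in $M_n$ of a piece $M'$ of a decomposition is a union of copies of $M'_n$.

Decomposing along a product annulus does not change the relative cohomology, by the Mayer--Vietoris sequence. By (J1), we may therefore assume that $(M,\gamma)$ is reduced. If it is not horizontally prime, we apply the inductive hypothesis to the two sides in (J2) and use the exact sequence of a triple.

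Suppose then that $(M,\gamma)$ is reduced, horizontally prime and not a product. In particular $\pi_1(M)\ne1$. Let $m$ be the largest integer with $\pi_1(M)\subseteq G^{(m)}$. The image of $\pi_1(M)$ in $G^{(m)}/G^{(m+1)}$ is a nontrivial free abelian group. So there is a nonzero $\alpha\in H^1(M;\Z)$ which vanishes on $\pi_1(M)\cap G^{(m+1)}$.

Apply (J3) to $\alpha$ and to $-\alpha$, obtaining surfaces $S_+$ and $S_-$. Take $n>m$ so large that the conclusion holds for all pieces of both decompositions. Then $M_n$ covers a component of the $\Z$-cover determined by $\alpha$, and so inherits a height function.

The preimage of $S_+$ cuts $M_n$ into layers indexed by $\Z$, in order of increasing height. Let $U_j$ be the union of $R_n$ with the layers of index at most $j$. If $(M',\gamma')$ is the result of decomposing along $S_+$, then $R_-(\gamma')$ consists, up to homotopy, of $R_-(\gamma)\cap M'$ and the lower copy of $S_+$. By excision and the choice of $n$, we have $H^2(U_{j+1},U_j;\cL)=0$. Hence \eqref{eq:layers} gives
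\[
H^2(M_n,U_j;\cL)=0\quad\text{for every } j.
\]
In other words, a class in $H^2(M_n,R_n;\cL)$ vanishes if its restriction to everything below some height vanishes. Using $S_-$, the same holds with ``above'' in place of ``below''.

Finally, $M$ is built on $R_-(\gamma)$ from 1-handles and 2-handles. Any class in $H^2(M_n,R_n;\cL)$ is therefore represented by a cochain on the 2-handles of $M_n$, and every such cochain is a cocycle. Write the cochain as the sum of its parts at nonnegative and at negative height. The first part vanishes below some height, and the second vanishes above some height. So both represent zero.
\end{proof}

\begin{cor}\label{cor:free}
Let $K$ be a knot with exterior $X$ and group $G$. Let $F$ be a minimal genus Seifert surface with complement $N$, and suppose that $\pi_1(N)\cap G^{(\omega)}=1$. Let $X_n$ be the cover with group $G^{(n)}$, and let $F_n\subseteq X_n$ be the preimage of one lift of $F$ to the infinite cyclic cover. Then for all large $n$, the group $G^{(n)}$ is free and $H_2(X_n,F_n;\Q)=0$.
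\end{cor}

\begin{proof}
The sutured manifold $N$ is taut and balanced, and $H_2(N)=0$. Apply Proposition~\ref{prop:hierarchy} to it with both orientations of the suture. Using \eqref{eq:layers} on each side of $F_n$, we get $H^2(X_n,F_n;\cL)=0$ for every $\cL$. Taking $\cL=\Q$ gives the second claim.

Since $F_n$ is homotopy equivalent to a graph, $H^2(X_n;\cL)=0$ for every $\cL$ as well. As $X_n$ is aspherical, $G^{(n)}$ has cohomological dimension at most one. It is free by the Stallings--Swan theorem \cite{Swan}.
\end{proof}

\begin{cor}\label{cor:homogeneous}
Suppose that $K$ has a Seifert surface with nonsingular Seifert matrix whose complement is a handlebody. Then $\pi_1(K)$ is residually solvable. This applies to all fibered knots and all homogeneous knots.
\end{cor}

\begin{proof}
The surface has minimal genus, and the map $\pi_1(N)\to G^{(1)}$ is an isomorphism on $H_1(-;\Q)$. Also $H_2(G^{(1)};\Q)=0$. By Stallings' theorem \cite{Stallings}, the map is injective on all torsion-free lower central quotients.

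The free group $\pi_1(N)$ is residually torsion-free nilpotent. So each of its nontrivial elements survives in a solvable quotient of $G$. By Corollary~\ref{cor:free}, some $G^{(n)}$ is free, and hence $G^{(\omega)}=1$.

For a homogeneous diagram, Seifert's algorithm produces a surface of the required kind \cite{Cromwell}.
\end{proof}

\section{Extending the volume class}\label{sec:extend}

We recall some facts about bounded cohomology. If the components of a subspace $A\subseteq Y$ have amenable fundamental groups, then $H^3_b(Y,A)\to H^3_b(Y)=H^3_b(\pi_1Y)$ is an isometric isomorphism \cite{Gromov,BBFIPP}. Suppose that $Y$ is a compact oriented 3-manifold with toral boundary. Then a class $\beta\in H^3_b(\pi_1Y)$ can be evaluated on the relative fundamental class, and
\begin{equation}\label{eq:duality}
|\langle\beta,[Y]\rangle|\le\|\beta\|\cdot\|Y\|.
\end{equation}
The evaluation is additive under cutting $Y$ along tori.

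If $Y$ is hyperbolic with holonomy $\rho$, and $o\in\bH^3$, its \emph{volume class} is represented by
\[
(h_0,\dots,h_3)\mapsto\vol(\rho(h_0)o,\dots,\rho(h_3)o),
\]
the signed volume of a geodesic simplex. This class evaluates to $\vol(Y)$ on $[Y]$ \cite{BBI}.

The following lemma replaces the Gerstenhaber--Rothaus theorem. Its first step is the usual obstruction theory for deformations of a representation.

\begin{lem}\label{lem:extend}
Let $L$ be a countable group with $H_2(L;\Q)=0$. Let $(x_i)$ be elements of $L$ which are linearly independent in $H_1(L;\Q)$, and let $a_i\in\SL_2(\C)$. Then there are functions $\theta_k\colon L\to\SL_2(\C)$ such that:
\begin{enumerate}
\item for all $l,l'\in L$, we have $\theta_k(ll')=\theta_k(l)\theta_k(l')$ once $k$ is large;
\item for each $i$, we have $\theta_k(x_i)\to a_i$ as $k\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a finite set $\Sigma\subseteq L$, and let $I$ be the set of indices with $x_i\in\Sigma$. Let $Z$ be the affine variety of functions $\theta\colon\Sigma\to\SL_2(\C)$ with $\theta(ll')=\theta(l)\theta(l')$ whenever $l,l',ll'\in\Sigma$. It suffices to show that evaluation $Z\to\SL_2(\C)^I$ has dense image, since we may then exhaust $L$ by finite sets.

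Let $(R,\fm)$ be the completed local ring of $\SL_2^I$ at the identity. It is a power series ring containing the coordinate ring of $\SL_2^I$. Let $y_i\in\SL_2(R)$ be the tautological elements. We claim that some homomorphism $L\to\SL_2(R)$, trivial modulo $\fm$, sends $x_i$ to $y_i$ for all $i\in I$.

Suppose it has been constructed modulo $\fm^j$. Lifting it modulo $\fm^{j+1}$ is a central extension problem with kernel $V=\mathfrak{sl}_2(\C)\otimes\fm^j/\fm^{j+1}$. A lift exists because $H^2(L;V)=0$. We may alter it by any homomorphism $L\to V$, and such homomorphisms take arbitrary values on the $x_i$. This proves the claim.

Thus $Z$ has an $R$-point lying over $(y_i)$. A regular function on $\SL_2^I$ which vanishes on the image of $Z$ must then vanish in the domain $R$, so it is zero. The image is therefore Zariski dense. Being constructible, it is also dense in the Euclidean topology.
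\end{proof}

Now suppose that $G_0$ is residually solvable. By Lemma~\ref{lem:derived}, we may regard $G_0$ as a subgroup of $\Gamma$. Let $Y_1,\dots,Y_m$ be the hyperbolic pieces of $X_0$, with groups $H_j\subseteq G_0$ and holonomies $\rho_j\colon H_j\to\PSL_2(\C)$.

\begin{prop}\label{prop:class}
There is a class $\beta\in H^3_b(\Gamma)$ with $\|\beta\|\le v_3$ whose restriction to each $H_j$ is the volume class.
\end{prop}

\begin{proof}
We may assume $m\ge1$. Choose $n$ so large that $G_0^{(n)}$ is free and meets the group of every JSJ torus trivially. The first condition can be met by Corollary~\ref{cor:free}. For the second, the intersections of the $G_0^{(n)}$ with a given $\Z^2$ form a descending chain of direct summands with trivial intersection.

Put $L=\Gamma^{(n)}$. The components of $\widehat X_0$ are aspherical with free fundamental group. So Lemma~\ref{lem:derived} gives $H_2(\widehat W;\Q)=0$, and hence $H_2(L;\Q)=0$.

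For each $j$, choose representatives $g$ for the double cosets $L\backslash\Gamma/H_j$. The free groups
\[
E_{g,j}=L\cap gH_jg^{-1}
\]
are the fundamental groups of the components of the preimage of $Y_j$ in $\widehat W$. The JSJ tori lift to planes. By the Mayer--Vietoris sequence and Lemma~\ref{lem:derived}, both maps
\[
\bigoplus_{g,j}H_1(E_{g,j};\Q)\to H_1(\widehat X_0;\Q)\to H_1(L;\Q)
\]
are injective. We may therefore apply Lemma~\ref{lem:extend} to a union of free bases of the $E_{g,j}$. We obtain functions $\theta_k$ such that
\[
\theta_k(e)\to\rho_j(g^{-1}eg)\ \text{ in }\PSL_2(\C),\qquad\text{for all } e\in E_{g,j}.
\]

Consider the free $\Gamma$-set $\Omega=\Gamma\times\{1,\dots,m\}$. Choose a representative of each $L$-orbit of the form $(gh,j)$, with $g$ one of the chosen double coset representatives and $h\in H_j$. Define $u_k\colon\Omega\to\bH^3$ on that orbit by
\[
u_k(lgh,j)=\theta_k(l)\rho_j(h)o.
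\]
These functions have two properties:
\begin{enumerate}
\item[(a)] For $l\in L$ and $w\in\Omega$, we have $u_k(lw)=\theta_k(l)u_k(w)$ once $k$ is large.
\item[(b)] For each chosen $g$ and every $h\in H_j$, we have $u_k(gh,j)\to\rho_j(h)o$.
\end{enumerate}

Fix a nonprincipal ultrafilter $\mathcal U$ and a right-invariant mean on the amenable group $\Gamma/L$. Set
\begin{equation}\label{eq:average}
c(w_0,\dots,w_3)=\mean_{L\gamma}\ \lim_{k\to\mathcal U}\ \vol\bigl(u_k(\gamma w_0),\dots,u_k(\gamma w_3)\bigr).
\end{equation}
By (a), the limit depends only on the coset $L\gamma$. So $c$ is a $\Gamma$-invariant cocycle on $\Omega$, bounded by $v_3$. Its restrictions to the orbits $\Gamma\times\{j\}$ all represent one class $\beta\in H^3_b(\Gamma)$.

Suppose that $w_i=(h_i,j)$ with $h_i\in H_j$. Any $\gamma\in\Gamma$ can be written as $lgh$, with $l\in L$, $g$ chosen and $h\in H_j$. By (a) and (b), the limit in \eqref{eq:average} equals
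\[
\vol(\rho_j(hh_0)o,\dots,\rho_j(hh_3)o)=\vol(\rho_j(h_0)o,\dots,\rho_j(h_3)o).
\]
This does not depend on $\gamma$, so $\beta$ restricts to the volume class of $H_j$.
\end{proof}

\section{Proof of the main theorem}

To treat the case of equal volumes, we need two further results.

The first is the barycenter construction \cite{BCG}. Let $\cS$ be the set of finitely supported nonnegative unit vectors in $\ell^2(\Gamma)$, and let $\nu_p$ be the visual measure on $\partial\bH^3$ seen from $p$. Given any function $u\colon\Gamma\to\bH^3$ and $f\in\cS$, let $\bary_u(f)\in\bH^3$ be the barycenter of the measure $\sum_gf(g)^2\nu_{u(g)}$. The barycenter is natural under isometries, and that of $\nu_p$ is $p$. On each finite-dimensional coordinate sphere, $\bary_u$ is smooth, and its Jacobian on any tangent 3-plane is at most $3^{3/2}$.

The second is growth tightness. Let $G$ be the group of a finite-volume hyperbolic 3-manifold, and let $\Lambda$ be a nontrivial normal subgroup. Then for $y,o\in\Lambda\backslash\bH^3$, the series
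\[
\sum_{g\in G/\Lambda}e^{-s\,d(y,go)}
\]
converges for some $s<2$. This is a case of a theorem of Dal'Bo, Peign\'e, Picaud and Sambusetti \cite{DPPS}. Their parabolic gap condition holds because cusp groups have critical exponent $1$.

\begin{lem}\label{lem:strict}
Suppose that $m\ge1$, that $K_1$ is hyperbolic, and that $G_1\to\Gamma$ is not injective. Then the class $\beta$ constructed in Proposition~\ref{prop:class} satisfies
\[
|\langle\beta,[X_1]\rangle|<v_3\|K_1\|.
\]
\end{lem}

\begin{proof}
We first extend the cocycle $c$ to $\cS$. We consider Lipschitz simplices $\sigma\colon\Delta^3\to\cS$ with image in a finite-dimensional coordinate subspace, and write $\mass(\sigma)$ for the integral of the Jacobian of $\sigma$. Restrict the functions $u_k$ to $\Gamma=\Gamma\times\{1\}$, and put
\[
J(\sigma)=\mean_{L\gamma}\ \lim_{k\to\mathcal U}\ \int_{\Delta^3}(\bary_{u_k}\circ\gamma\sigma)^*d\!\vol.
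\]
This is well defined by property (a). It is a $\Gamma$-invariant cocycle by Stokes' theorem, and
\begin{equation}\label{eq:mass}
|J(\sigma)|\le3^{3/2}\mass(\sigma).
\end{equation}

For $f_0,\dots,f_3\in\cS$, let $[f_0,\dots,f_3]$ be the simplex obtained by normalizing convex combinations, and set $I(f_0,\dots,f_3)=J([f_0,\dots,f_3])$. These convex combinations have norm at least $1/2$. Hence $I$ is a bounded invariant cocycle on $\cS$. Moreover, $I(f_0,\dots,f_3)=O(\varepsilon)$ if three of the $f_i$ lie within $\varepsilon$ of one another.

On basis vectors, $I$ agrees with $c$. Indeed, by symmetry under reflections, the barycenter of a convex combination of measures $\nu_{p_i}$ lies in the totally geodesic subspace spanned by the $p_i$. So the geodesic homotopy from the barycentric simplex to the geodesic simplex keeps each face in a plane, and the two simplices have the same signed volume. Thus $I$ represents $\beta$.

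Next we map a cover of the knot complement to $\cS$. Let $\Lambda\ne1$ be the kernel of $G_1\to\Gamma$, and let $M=\Lambda\backslash\bH^3$, with base point $o$. Choose $s_0<s<2$ so that the series above converges at $s_0$. Fix $\varepsilon>0$, and realize $X_1$ as a compact core whose horospherical boundary is a union of two triangles, each parametrized with Lipschitz constant at most $\varepsilon$. Let $M'\subseteq M$ be the preimage of this core. For $y\in M'$ and $g\in\Gamma$, define
\[
\psi_y(g)=\max\{e^{-s_0d(y,go)/2}-\eta,\,0\},\qquad\Psi(y)=\psi_y/\|\psi_y\|.
\]
Almost everywhere,
\[
\sum_g|d\psi(g)|^2\le\frac{s_0^2}{4}\sum_ge^{-s_0d(y,go)}.
\]
As $\eta\to0$, the quantity $\|\psi_y\|^2$ converges to $\sum_g e^{-s_0d(y,go)}$, uniformly on $M'$. So for small $\eta>0$, the map $\Psi\colon M'\to\cS$ is defined and equivariant, and
\[
\operatorname{tr}(d\Psi^*d\Psi)\le s^2/4.
\]
In particular $\Psi$ is locally 1-Lipschitz. By the arithmetic--geometric mean inequality, its Jacobian is at most $(s^2/12)^{3/2}$.

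Let $z$ be the relative fundamental cycle of a triangulation of the core which extends the two boundary triangles. We lift its simplices to $M'$; by invariance, the choice of lifts does not matter. By \eqref{eq:mass},
\begin{equation}\label{eq:entropy}
|J(\Psi_*z)|\le3^{3/2}(s^2/12)^{3/2}\,v_3\|K_1\|=(s/2)^3\,v_3\|K_1\|.
\end{equation}

It remains to compare this with $\langle\beta,[X_1]\rangle$. The pullback of $\beta$ to $X_1$ is represented by the singular cocycle $I_\Psi$ which applies $I$ to the images of the vertices under $\Psi$. Let $P$ be the stabilizer of a component of $\partial M'$, and let $y_*$ be a point of that component. The group $P$ is abelian, so we may define
\[
b(y_0,y_1,y_2)=\mean_{p\in P}I\bigl(p\Psi(y_*),\Psi(y_0),\Psi(y_1),\Psi(y_2)\bigr).
\]
This is a bounded primitive of $I_\Psi$ on $\partial X_1$. Therefore
\[
\langle\beta,[X_1]\rangle=I_\Psi(z)-b(\partial z).
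\]

The two triangles of $\partial z$ have images of diameter $O(\varepsilon)$, so $b(\partial z)=O(\varepsilon)$. Since $J$ is a cocycle, $I_\Psi(z)-J(\Psi_*z)$ is, up to sign, the value of $J$ on the normalized linear homotopy from $\Psi_*\partial z$ to its straightening. This homotopy is $O(\varepsilon)$-Lipschitz, so the difference is $O(\varepsilon)$ by \eqref{eq:mass}. The implied constants are universal. Letting $\varepsilon\to0$ in \eqref{eq:entropy} gives
\[
|\langle\beta,[X_1]\rangle|\le(s/2)^3\,v_3\|K_1\|<v_3\|K_1\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) By Lemma~\ref{lem:derived}, the kernel of $G_0\to\Gamma$ lies in $G_0^{(\omega)}=1$.

(2) We compare higher-order Alexander modules, following Cochran \cite{Cochran}. Let $F_i$ be a minimal genus Seifert surface for $K_i$. Take $n\ge1$ large enough for Corollary~\ref{cor:free} to apply to $F_0$. Let $\bK$ be the skew field of fractions of $\Q[\Gamma^{(1)}/\Gamma^{(n)}]$, which is flat over that ring. Tildes denote infinite cyclic covers, and we fix a lift of each $F_i$.

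Corollary~\ref{cor:free}, Lemma~\ref{lem:derived} and the surjectivity of $G_1\to\Gamma$ give
\[
H_1(F_0;\bK)\hookrightarrow H_1(\widetilde X_0;\bK)\hookrightarrow H_1(\widetilde W;\bK)\twoheadleftarrow H_1(\widetilde X_1;\bK).
\]
The space on the left has dimension at least $-\chi(F_0)=2g_3(K_0)-1$.

The space on the right is a finitely generated torsion module over a skew Laurent polynomial ring $\bK[t^{\pm1}]$, by \cite[Proposition~2.11]{COT}. So it is finite-dimensional over $\bK$. A basis is supported in a compact set, which can be translated to either side of $F_1$. Hence each half of $\widetilde X_1$ carries all of $H_1(\widetilde X_1;\bK)$. By the Mayer--Vietoris sequence, so does $F_1$, and the dimension is at most $2g_3(K_1)$.

Thus $2g_3(K_0)-1\le2g_3(K_1)$, which proves (2).

(3) Let $\beta$ be the class from Proposition~\ref{prop:class}. Seifert fibered pieces have simplicial volume zero. By additivity and \eqref{eq:duality},
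\[
\langle\beta,[X_0]\rangle=\sum_j\vol(Y_j)=v_3\|K_0\|.
\]
The classes $[X_0]$ and $[X_1]$ agree in $H_3(W,T^2\times[0,1])$, and $\beta$ lifts to the bounded cohomology of this pair. Therefore
\begin{equation}\label{eq:final}
v_3\|K_0\|=\langle\beta,[X_1]\rangle\le v_3\|K_1\|.
\end{equation}

(4) We have $\|K_0\|>0$, and equality holds in \eqref{eq:final}. By Lemma~\ref{lem:strict}, the map $G_1\to\Gamma$ is an isomorphism. So we obtain an injection $G_0\to G_1$ which preserves the meridian and longitude.

We conclude as in \cite{Gordon}. The injection is induced by a map $X_0\to X_1$ which restricts to a homeomorphism of the boundaries. By Waldhausen's theorem \cite[Theorem~6.1]{Waldhausen}, this map is homotopic relative to the boundary to a covering, necessarily of degree one. The resulting homeomorphism preserves the meridian and longitude, so $K_0=K_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
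Let $C$ be the composite of a homotopy-ribbon concordance from $K_0$ to $K_1$ with a homotopy-ribbon concordance $C'$ from $K_1$ to $K_2$. By van Kampen's theorem, both maps
\[
\pi_1(K_2)\to\pi_1(C')\to\pi_1(C)
\]
are surjective. So $C$ is homotopy-ribbon by Theorem~\ref{thm:main}(1). This proves the first claim.

Suppose now that $K_2=K_0$ is hyperbolic. By Theorem~\ref{thm:main}(4), the displayed composite is an isomorphism, so $\pi_1(K_2)\to\pi_1(C')$ is too. Since $C'$ is homotopy-ribbon, $\pi_1(K_1)$ injects into $\pi_1(K_2)$, preserving the meridian and longitude. In particular the longitude of $K_1$ is nontrivial. As above, Waldhausen's theorem gives $K_1=K_2=K_0$.

Finally, by parts (3) and (4) of the theorem, volume strictly decreases along a strictly descending chain of hyperbolic knots with residually solvable groups. The volumes of hyperbolic 3-manifolds form a well-ordered set \cite[Chapter~6]{Thurston}, so such a chain is finite.
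\end{proof}

\end{document}
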